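\documentclass[a4paper,twoside]{amsart}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}

\begin{document}
\title[Fixed points of relaxed projections in the plane]{On the existence of fixed points for compositions of relaxed projections in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For non-empty, closed and convex sets $A_1,\dots,A_k$ let $F$ be the set of those $\alpha\in[0,1]$ for which the composition $P_{A_k}^\alpha\dots P_{A_1}^\alpha$ of the $\alpha$-relaxed projections has a fixed point. Komisarski and Paszkiewicz found all such sets $F$ in dimension at least $3$ and left the planar case open. We prove that $F$ arises in the plane iff $0\in F$ and $F\setminus\{0\}$ is a finite union of intervals open in $(0,1]$. All sets with $n$ such intervals can be obtained from $k$ convex sets iff $k\geq 2n+1$, whereas the largest number of intervals which $k$ convex sets can produce is $k^{\Theta(\log k)}$. For each fixed $k$ we describe the sets $F$ by explicit inequalities, and we show that a topological description exists only for $k\leq3$.
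\end{abstract}

\maketitle

The method of cyclic projections, which goes back for general convex sets to Bregman (\cite{Bregman}), looks for a common point of non-empty, closed and convex subsets $A_1,\dots,A_k$ of a real Hilbert space $H$ by projecting onto them in turn. The steps are often shortened: the projection $P_A$ is replaced with the \emph{$\alpha$-relaxed projection}
$$P_A^\alpha(x)=\alpha P_A(x)+(1-\alpha)x,\qquad\alpha\in[0,1].$$
When the sets have no common point, the method can at best approach a cycle, that is, a fixed point of $P_{A_k}^\alpha\dots P_{A_1}^\alpha$. De Pierro (\cite{DePierro}) asked how these cycles behave as $\alpha\to0$; positive and negative answers can be found in \cite{BCC} and \cite{CRW}. Even the existence of a cycle may depend on $\alpha$, so it is natural to study the set
$$F(A_1,\dots,A_k)=\{\alpha\in[0,1]:P_{A_k}^\alpha\dots P_{A_1}^\alpha\text{ has a fixed point}\}.$$

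Komisarski and Paszkiewicz (\cite{KP}) proved that for $\dim H\geq3$ and $k\geq3$ the sets of this form are precisely the $F_\sigma$ subsets of $[0,1]$ which contain $0$. They also listed the answers for $\dim H=1$ and for $k\leq2$. For the remaining case, $H=\R^2$ and $k\geq3$, they remarked that the answer depends on $k$ and posed its determination as an open problem. The closest planar result known to us is an example of De Pierro, in the form given by Baillon, Combettes and Cominetti (\cite[Example 2.4]{BCC}). There two parallel lines and a region bounded by a hyperbola give $F=[0,\eta)$ or $F=\{0\}\cup(\eta,1]$. The present paper is devoted to the planar case.

\begin{definition}
By $\cF_k$ we denote the class of all sets $F(A_1,\dots,A_k)$, where $A_1,\dots,A_k$ are non-empty, closed and convex subsets of $\R^2$. For $F\subset[0,1]$ let $\nu(F)$ be the number of connected components of $F\setminus\{0\}$, and let $N(k)=\sup\{\nu(F):F\in\cF_k\}$.
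\end{definition}

\begin{theorem}\label{thmain}
For $F\subset[0,1]$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $F\in\cF_k$ for some $k$,
\item[(ii)] $0\in F$ and $F\setminus\{0\}$ is a union of finitely many intervals which are open in $(0,1]$.
\end{enumerate}
Moreover, for $n\geq1$ the class $\cF_k$ contains every set $F$ satisfying {\rm(ii)} and $\nu(F)\leq n$ iff $k\geq2n+1$.
\end{theorem}

One might now expect that $\cF_k$ is described by a bound on $\nu(F)$ which is linear in $k$. This is far from being true.

\begin{theorem}\label{thgrowth}
As $k\to\infty$ we have
$$\left(\tfrac12-o(1)\right)(\log_2k)^2\leq\log_2N(k)\leq(1+o(1))(\log_2k)^2.$$
\end{theorem}

\begin{theorem}\label{thclasses}
The classes $\cF_k$ have the following properties:
\begin{enumerate}
\item[(i)] $F\in\cF_3$ iff $0\in F$ and $F\setminus\{0\}$ is a (possibly empty) interval open in $(0,1]$,
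\item[(ii)] $\cF_k\subsetneq\cF_{k+1}$ for every $k\geq1$,
\item[(iii)] if $k\geq4$ then $\cF_k$ is not invariant under the increasing homeomorphisms of $[0,1]$.
\end{enumerate}
\end{theorem}

By (iii), no topological condition, such as the one found in \cite{KP}, can characterise $\cF_k$ for a fixed $k\geq4$. An exact description for every $k$ is given in Proposition \ref{prred} below; it is a parametric one. We do not know whether $\log_2N(k)/(\log_2k)^2$ has a limit, nor which of the constants $\frac12$ and $1$ in Theorem \ref{thgrowth}, if either, is sharp.

The order of growth in Theorem \ref{thgrowth} is familiar from the parametric shortest path problem. There the upper bound is due to Gusfield (\cite{Gusfield}) and the lower bound to Carstensen (\cite{Carstensen}); see also \cite{MS} and \cite{GR}. We do not use these results, but our upper bound adapts Gusfield's idea of halving, and our lower bound shares with the constructions in those papers a recursion which joins an object to its reversed copy.

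All the proofs take place on the real line, where it is convenient to use the parameter $t=1-\alpha$. By an \emph{interval} we mean from now on any non-empty convex subset of $\R$. For an interval $I$ with the closure $\bar I$ and for $t\in[0,1)$ we put
$$Q_I^t(y)=ty+(1-t)P_{\bar I}(y).$$

\begin{definition}
Let $\cI=(I_1,\dots,I_k)$ be a system of intervals, with the indices taken modulo $k$. A \emph{$t$-cycle} is a sequence $y_0,y_1,\dots,y_k=y_0$ such that $y_i=Q_{I_i}^t(y_{i-1})$ for all $i$. It is \emph{admissible} if $P_{\bar I_i}(y_{i-1})\in I_i$ for all $i$. We denote by $U(\cI)$ the set of all $t\in[0,1)$ for which an admissible $t$-cycle exists, and by $\cU_k$ the class of the sets $U(\cI)$ given by systems of $k$ intervals.

The system $\cI$ is \emph{normalised} if all its members are contained in $[0,1]$ and both $\{0\}$ and $\{1\}$ occur among them. A \emph{test} is a pair $(i,c)$, where $c$ is a finite endpoint of $I_i$ and $c\notin I_i$. It is a \emph{lower} test if $c=\inf I_i$ and an \emph{upper} test if $c=\sup I_i$. For a test $(i,c)$ we put
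$$f_{i,c}(t)=Q_{I_{i-1}}^tQ_{I_{i-2}}^t\dots Q_{I_{i-k+1}}^t(c)-c.$$
\end{definition}

Appending the interval $\R$ to a system shows that $\cU_k\subset\cU_{k+1}$. The three theorems will be deduced from the following five propositions.

\begin{proposition}\label{prred}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] $F\in\cF_k$ iff $F=\{0\}\cup\{1-t:t\in U\}$ for some $U\in\cU_k$.
\item[(ii)] Every set in $\cU_k$ other than $\emptyset$ and $[0,1)$ equals $U(\cI)$ for a normalised system $\cI$ of $k$ intervals.
\item[(iii)] If $\bar I_1\cap\dots\cap\bar I_k=\emptyset$, in particular if $\cI$ is normalised, then
$$U(\cI)=\{t\in[0,1):f_{i,c}(t)>0\text{ for all lower tests and }f_{i,c}(t)<0\text{ for all upper tests}\}.$$
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prconstr}
Let $D_m(t)=1+t+\dots+t^{m-1}$, where $m\geq1$.
\begin{enumerate}
\item[(i)] If $q$ is a real polynomial of degree less than $m$ and $I$ is an open interval, then the set $\{t\in[0,1):q(t)/D_m(t)\in I\}$ belongs to $\cU_{m+1}$.
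\item[(ii)] Every open subset of $[0,1)$ with $n\geq1$ components is of this form with $m=2n$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prlac}
For every $m\geq1$ there exist non-empty finite sets $Z_0,\dots,Z_m\subset(0,1)$ with $\max Z_{j-1}<\min Z_j$ for $j=1,\dots,m$, such that no $U\in\cU_{m+1}$ satisfies
\begin{equation}\label{pattern}
Z_j\subset U\text{ whenever $m-j$ is even}\qquad\text{and}\qquad Z_j\cap U=\emptyset\text{ whenever $m-j$ is odd}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prup}
If $h\geq0$ is an integer and $k\leq2^h$, then every $U\in\cU_k$ is open in $[0,1)$ and has at most $2^{h^2+3h+1}$ components.
\end{proposition}

\begin{proposition}\label{prlow}
If $m\geq1$ and $k=(m+1)2^m+3$, then some $U\in\cU_k$ has at least $2^{m(m+1)/2-1}$ components.
\end{proposition}

In the next three proofs we identify $\cF_k$ with $\cU_k$ by means of Proposition \ref{prred} (i).

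\begin{proof}[Proof of Theorem \ref{thmain}]
By Proposition \ref{prup}, (i) implies (ii). Proposition \ref{prconstr} shows that $\emptyset\in\cU_2$ (take $m=1$, $q=0$, $I=(0,1)$) and that every open subset of $[0,1)$ with $n\geq1$ components belongs to $\cU_{2n+1}$. Hence (ii) implies (i), and the condition $k\geq2n+1$ is sufficient.

To see that it is necessary, apply Proposition \ref{prlac} with $m=2n-1$. Let $V_n$ be the union of $n$ open intervals with pairwise disjoint closures contained in $(0,1)$, which contain $Z_1,Z_3,\dots,Z_{2n-1}$ respectively and do not meet $Z_0,Z_2,\dots,Z_{2n-2}$. Then $V_n$ has $n$ components and $V_n\notin\cU_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgrowth}]
For the upper bound use Proposition \ref{prup} with $h=\lceil\log_2k\rceil$. For the lower bound use Proposition \ref{prlow} with the largest $m$ satisfying $(m+1)2^m+3\leq k$. Then $m=(1-o(1))\log_2k$, and $N$ is non-decreasing.
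\end{proof}

\begin{proof}[Proof of Theorem \ref{thclasses}]
(i). In view of Theorem \ref{thmain} and Proposition \ref{prred} (ii), it remains to check that $U(\cI)$ is convex for a normalised system of three intervals. A cyclic shift and the reflection $y\mapsto1-y$ do not change $U(\cI)$, so we may assume that $\cI=(\{0\},\{1\},I)$. Then every test has the form $(3,c)$, and $f_{3,c}(t)=(1-t)(1-c(1+t))$. Thus each inequality in Proposition \ref{prred} (iii) defines a convex subset of $[0,1)$.

(ii). The only member of $\cU_1$ is $[0,1)$, while $\emptyset\in\cU_2$. For $k\geq2$ apply Proposition \ref{prlac} with $m=k-1$ and choose $\tau_j\in(\max Z_{j-1},\min Z_j)$. The set $\{t\in[0,1):\prod_{j=1}^m(t-\tau_j)>0\}$ satisfies \eqref{pattern}, so it is not in $\cU_k$. It is in $\cU_{k+1}$ by Proposition \ref{prconstr} (i).

(iii). Let $n=\lceil k/2\rceil$. The set $V_n$ defined above is not in $\cU_k$, because $k\leq2n$. Let $q$ be a polynomial of degree $n$ with $n$ distinct roots in $(0,1)$. Since $k\geq4$, we have $n\leq k-2$, so the set $\{t\in[0,1):|q(t)/D_{k-1}(t)|<\epsilon\}$ belongs to $\cU_k$. For small $\epsilon>0$ it is the union of $n$ open intervals with pairwise disjoint closures contained in $(0,1)$. Hence an increasing homeomorphism of $[0,1]$ maps it onto $V_n$.
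\end{proof}

\section{Proof of Proposition \ref{prred}}

We first show that a fixed point can be missing only when the sets have a common direction of recession.

\begin{lemma}\label{lerec}
Let $A_1,\dots,A_k\subset\R^2$ be non-empty, closed and convex, and let $\alpha\in(0,1]$. If $T=P_{A_k}^\alpha\dots P_{A_1}^\alpha$ has no fixed point, then there exists a unit vector $e$ such that $A_i+se\subset A_i$ for all $i$ and all $s\geq0$.
\end{lemma}
\begin{proof}
The map $T$ is non-expansive, so for $n\geq2$ the contraction $(1-\frac1n)T$ has a fixed point $x_n$. A cluster point of $(x_n)$ would be a fixed point of $T$, hence $\|x_n\|\to\infty$. Passing to a subsequence we may assume that $x_n/\|x_n\|\to e$. Put $x_n^0=x_n$ and $x_n^i=P_{A_i}^\alpha(x_n^{i-1})$, and fix $w_i\in A_i$. From $\langle x-P_{A_i}x,w_i-P_{A_i}x\rangle\leq0$ we get
\begin{equation}\label{fejer}
\|x_n^i-w_i\|^2\leq\|x_n^{i-1}-w_i\|^2-\alpha\|x_n^{i-1}-P_{A_i}x_n^{i-1}\|^2.
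\end{equation}
In particular $\|x_n^i\|\leq\|x_n^{i-1}\|+2\|w_i\|$. Since $\|x_n^k\|=\|Tx_n\|\geq\|x_n\|$, it follows that $\|x_n^i\|=\|x_n\|+O(1)$ for every $i$. Now \eqref{fejer} gives $\|x_n^{i-1}-P_{A_i}x_n^{i-1}\|=O(\|x_n\|^{1/2})$, and therefore $P_{A_i}x_n^{i-1}/\|x_n\|\to e$. For $w\in A_i$ and $s\geq0$ the points $w+\frac s{\|x_n\|}(P_{A_i}x_n^{i-1}-w)$ belong to $A_i$ for large $n$ and converge to $w+se$.
\end{proof}

\begin{lemma}\label{leproj}
Let $A_1,\dots,A_k\subset\R^2$ be non-empty, closed and convex sets such that $A_i+(s,0)\subset A_i$ for all $s\geq0$. Let $I_i=\{y:(x,y)\in A_i\text{ for some }x\}$ and let $\alpha\in(0,1]$. Then $P_{A_k}^\alpha\dots P_{A_1}^\alpha$ has a fixed point iff $1-\alpha\in U(I_1,\dots,I_k)$.
\end{lemma}
\begin{proof}
Let $(x',y')=P_{A_i}(x,y)$. Then
\begin{equation}\label{obtuse}
(x-x')(u-x')+(y-y')(v-y')\leq0\qquad\text{for all }(u,v)\in A_i.
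\end{equation}
Taking $(u,v)=(x'+1,y')$ we obtain $x'\geq x$. So none of the maps $P_{A_i}^\alpha$ decreases the first coordinate, and along the orbit of a fixed point we must have $x'=x$ at every step. Then \eqref{obtuse} says that $P_{\bar I_i}(y)=y'\in I_i$. Thus the second coordinates of the orbit form an admissible $(1-\alpha)$-cycle.

Conversely, let $(y_i)$ be an admissible $(1-\alpha)$-cycle. For large $x$ we have $(x,P_{\bar I_i}(y_{i-1}))\in A_i$ for all $i$. This point is the projection of $(x,y_{i-1})$ onto $\R\times\bar I_i\supset A_i$, hence also onto $A_i$. Consequently $(x,y_0)$ is a fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prred}]
(i). Let $F=F(A_1,\dots,A_k)$. Clearly $0\in F$. If $F=[0,1]$, we take $U=U(\R,\dots,\R)$. Otherwise Lemma \ref{lerec} shows that after a rotation of the plane Lemma \ref{leproj} applies.

Conversely, given intervals $I_1,\dots,I_k$, we imitate the hyperbola of \cite[Example 2.4]{BCC} and put
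$$A_i=\Bigl\{(x,y):y\in I_i,\ x\geq\sum_c\frac1{|y-c|}\Bigr\},$$
where $c$ runs over the finite endpoints of $I_i$ which do not belong to $I_i$ (the empty sum is $0$). These sets are closed and convex, and Lemma \ref{leproj} applies to them with the given intervals $I_i$.

(iii). The map $T_i=Q_{I_{i-1}}^t\dots Q_{I_{i-k}}^t$ is continuous, non-decreasing and piecewise affine. Let $t>0$. For all but finitely many $y$ the slope of $T_i$ at $y$ is $t^p$, where $p$ is the number of the factors which move the current point. We have $p\geq1$, since otherwise $y$ would lie in all the closures. So $T_i$ is Lipschitz with the constant $t$, and by continuity this is also true for $t=0$. It follows that there is exactly one $t$-cycle $(y_i(t))$, that $y_{i-1}(t)$ is the fixed point of $T_i$, and that $T_i(y)-y$ has the same sign as $y_{i-1}(t)-y$. For a test $(i,c)$ we have $Q_{I_i}^t(c)=c$, hence $T_i(c)-c=f_{i,c}(t)$. It remains to note that
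\begin{equation}\label{admis}
t\in U(\cI)\iff y_{i-1}(t)>c\text{ for all lower tests }(i,c)\text{ and }y_{i-1}(t)<c\text{ for all upper tests }(i,c).
\end{equation}

(ii). Suppose that the closures have a common point $z$. Then $|Q_{I_i}^t(y)-z|\leq|y-z|$, and the inequality is strict for $y\notin\bar I_i$. So the $t$-cycles are the constant sequences with the value in $\bigcap\bar I_i$. Hence $U(\cI)=[0,1)$ if $\bigcap I_i\neq\emptyset$, and $U(\cI)=\emptyset$ otherwise.

Therefore, if $U(\cI)$ is neither of these sets, then $\min_i\sup I_i<\max_i\inf I_i$. After an increasing affine change of the variable these two numbers are $0$ and $1$. Every $Q_{I_i}^t$ then maps $[0,1]$ into itself, so the unique $t$-cycle lies in $[0,1]$. Since $U(\cI)\neq\emptyset$, every $I_i$ meets $[0,1]$. Replacing $I_i$ with $I_i\cap[0,1]$ does not change $P_{\bar I_i}$ on $[0,1]$, so it changes neither the cycles nor their admissibility. The new system is normalised.
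\end{proof}

\section{Proof of Proposition \ref{prconstr}}

To prove (i) write $q(t)=\sum_{i=1}^mp_it^{m-i}$ and consider the system $(\{p_1\},\dots,\{p_m\},I)$. As $I$ is open, a $t$-cycle is admissible iff $y_m\in I$, and then $y_0=y_{m+1}=y_m$. Moreover $y_m=t^my_0+(1-t)q(t)$. Hence an admissible $t$-cycle exists iff the solution $y_0=q(t)/D_m(t)$ of the equation $y_0=t^my_0+(1-t)q(t)$ belongs to $I$.

We pass to (ii) and write $D=D_{2n}$. If $0\in U$, then $U=[0,t_2)\cup(t_3,t_4)\cup\dots\cup(t_{2n-1},t_{2n})$, where $0<t_2\leq t_3<\dots<t_{2n}\leq1$. It is enough to take $q(t)=\prod_{i=2}^{2n}(t_i-t)$ and $I=(0,\infty)$.

From now on let
$$U=(t_1,t_2)\cup\dots\cup(t_{2n-1},t_{2n}),\qquad0\leq t_1<t_2\leq t_3<\dots<t_{2n}\leq1.$$
The polynomial $\Pi(t)=\prod_{i=1}^{2n}(t-t_i)$ is negative exactly on $U$, but its degree is too large by one. We will use $I=(0,1)$ and a polynomial $q$ for which $q/D$ interpolates a step function at the points $t_i$, as in the proof of the Chebyshev--Markov--Stieltjes inequalities (\cite[Section 3.411]{Szego}). The essential point is the choice of the place of the step.

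The function $L=-D/\Pi$ is positive on $U$ and tends to $+\infty$ at the endpoints of each component. Hence it attains its minimum over $U$ at some point $\rho\in(t_{2j-1},t_{2j})$. Since $\deg D<\deg\Pi$, we have $L=L_-+L_+$, where $L_-$ is the sum of the principal parts of $L$ at its poles $t_1,\dots,t_{2j-1}$, and $L_+$ is the sum of the principal parts at the remaining poles. Neither $L_-$ nor $L_+$ is the zero function. The formula
$$L(z)=D(z)\prod_{i\leq2j-1}\frac1{z-t_i}\prod_{i\geq2j}\frac1{t_i-z}$$
shows that the Laurent series $\sum_{p\in\mathbb Z}\lambda_pz^p$ of $L$ in the annulus $t_{2j-1}<|z|<t_{2j}$ has non-negative coefficients. We have $L_+(z)=\sum_{p\geq0}\lambda_pz^p$ for $|z|<t_{2j}$ and $L_-(z)=\sum_{p<0}\lambda_pz^p$ for $|z|>t_{2j-1}$. Consequently:
\begin{itemize}
\item $L_+$ is non-negative and non-decreasing on $[0,t_{2j})$, and positive on $(0,t_{2j})$,
\item $L_-$ is positive and decreasing on $(t_{2j-1},\infty)$.
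\end{itemize}

Put $q=-\Pi L_+$. This is a real polynomial of degree less than $2n$, and $D-q=-\Pi L_-$. We will check that for $t\in[0,1)$ one has $0<q(t)<D(t)$ iff $t\in U$.

Let $t\notin U$, so that $\Pi(t)\geq0$. If $t\leq\rho$ then $q(t)\leq0$, and if $t\geq\rho$ then $D(t)-q(t)\leq0$.

Let $t\in U$, so that $\Pi(t)<0$, $q(t)/D(t)=L_+(t)/L(t)$ and $1-q(t)/D(t)=L_-(t)/L(t)$. By the choice of $\rho$ we have
\begin{align*}
0<L_+(t)\leq L_+(\rho)<L(\rho)\leq L(t)&\qquad\text{if }t\leq\rho,\\
0<L_-(t)\leq L_-(\rho)<L(\rho)\leq L(t)&\qquad\text{if }t\geq\rho.
\end{align*}
In both cases $0<q(t)/D(t)<1$. \qed

\section{Proof of Proposition \ref{prlac}}

We will place the sets $Z_j$ at widely separated scales near $0$. At such scales the question whether $t\in U$ becomes a combinatorial one, and each change of the answer turns out to use up one interval.

Let $k=m+1$, $M=2k^2$ and $\sigma_r=4^{-(k+2)^r}$ for $r=0,1,\dots$. Since $\sigma_{r+1}=\sigma_r^{k+2}$ and $\sigma_r\leq\frac14$, the intervals $[\sigma_r^{k+1},3\sigma_r]$ are pairwise disjoint. We define
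$$Z_j=\{\sigma_r:(m-j)M\leq r<(m-j+1)M\},\qquad j=0,\dots,m.$$
Suppose that some $U\in\cU_k$ satisfies \eqref{pattern}. By Proposition \ref{prred} (ii) we have $U=U(\cI)$ for a normalised system $\cI$ of $k$ intervals. Let $E$ be the set of their endpoints. There are fewer than $M$ positive distances between points of $E$. So we can choose $s_j\in Z_j$ such that
\begin{equation}\label{gap}
\text{no distance between points of $E$ belongs to }[s_j^{k+1},3s_j].
\end{equation}
Note that $s_0<\dots<s_m\leq\frac14$. For $c,c'\in E$ we write $c\preceq_jc'$ if $c\leq c'+s_j$. By \eqref{gap} and $2s_j^{k+1}\leq s_j$ this relation is transitive, so it is a total preorder on $E$. Let $\prec_j$ and $\approx_j$ be the associated strict order and equivalence.

Let $a\leq b$ and $c$ be points of $E$. We say that \emph{at level $j$} the interval $[a,b]$ lies \emph{above} $c$ if $c\prec_ja$, lies \emph{below} $c$ if $b\prec_jc$, and \emph{covers} $c$ otherwise. An interval which covers $c$ at some level covers it at all higher levels.

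A \emph{marked system} is a cyclic sequence of intervals $[a_i,b_i]$ with endpoints in $E$, such that no point of $E$ is covered by all of them at level $m$, together with a choice of some pairs $(i,a_i)$, called lower tests, and some pairs $(i,b_i)$, called upper tests. At level $j$ a test $(i,c)$ \emph{sees} the first of the members with the indices $i-1,i-2,\dots$ which does not cover $c$. A lower test \emph{passes} if this member lies above $c$, and an upper test passes if it lies below $c$. A level is \emph{good} if all tests pass at this level. The closures of the members of $\cI$, with the tests of $\cI$, form a marked system, because $\{0\}$ and $\{1\}$ cannot cover the same point.

\begin{lemma}\label{lelevel}
For the marked system given by $\cI$, level $j$ is good iff $s_j\in U$.
\end{lemma}
\begin{proof}
Let $s=s_j$ and let $(y_i)$ be the $s$-cycle; it lies in $[0,1]$. Suppose that a test $(i,c)$ sees the member with the index $i-d$, where $1\leq d\leq k-1$. By \eqref{admis} it is enough to show that $y_{i-1}>c$ if this member lies above $c$, and $y_{i-1}<c$ if it lies below $c$. The reflection $y\mapsto1-y$ reduces the second case to the first one.

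In the first case \eqref{gap} gives $a_{i-d}>c+3s$, so $y_{i-d}\geq(1-s)a_{i-d}>c+2s$. We claim that
$$y_{i-d+p}-c>2s^{p+1}-2s^{k+1}>0\qquad\text{for }p=0,\dots,d-1.$$
This is true for $p=0$. Assume it for some $p<d-1$ and let $r=i-d+p+1$. The member $\bar I_r$ covers $c$, so $b_r>c-s^{k+1}$ by \eqref{gap}. Hence $P_{\bar I_r}(y_{r-1})\geq\min(y_{r-1},b_r)>c-s^{k+1}$, and
$$y_r-c>s(2s^{p+1}-2s^{k+1})-s^{k+1}>2s^{p+2}-2s^{k+1}.$$
The claim follows, and for $p=d-1$ it gives $y_{i-1}>c$.
\end{proof}

\begin{lemma}\label{lecount}
Let $0\leq j\leq m$. Suppose that for a marked system with $l$ members, and for each $h=j,\dots,m$, level $h$ is good iff $m-h$ is even. Then $l\geq m-j+2$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. For $j=m$ the assertion $l\geq2$ holds, because an interval covers its own endpoints. Let $j<m$ and let $g\in\{j+1,j+2\}$ be the first good level greater than $j$. Some test $(i,c)$ fails at level $g-1$. By symmetry we may assume that it is a lower test, so $c=a_i$. At level $g-1$ it sees a member $R=[a_R,b_R]$ lying below $c$. Let $\Lambda$ be the block of consecutive members which begins with $R$ and ends with the $i$-th member.

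At level $g$ the test passes. The members of $\Lambda$ other than $R$ still cover $c$, and $R$ cannot lie above $c$ since $b_R<c$. So $R$ must cover $c$ too. Thus for every $h\geq g$
\begin{equation}\label{block}
\text{all members of $\Lambda$ cover $c$ at level $h$, and }b_R\approx_hc=a_i.
\end{equation}
The block has at least two members. If $g=j+2$, it has at least three. Indeed, in this case the test passes at level $j$, where $R$ lies below $c$, so it sees a member placed strictly between $R$ and the $i$-th one. In both cases $\Lambda$ has at least $g-j+1$ members.

Replace $\Lambda$, together with all its tests, by the single member $[c,c]$ carrying one lower test. We will show that this gives a marked system in which a level $h\geq g$ is good iff it was good before. Fix $h\geq g$. For $c'\in E$ we obtain from \eqref{block}:
\begin{itemize}
\item if $c'\approx_hc$, then all members of $\Lambda$ cover $c'$,
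\item if $c'\prec_hc$, then no member of $\Lambda$ lies below $c'$, and the $i$-th one lies above $c'$,
\item if $c\prec_hc'$, then no member of $\Lambda$ lies above $c'$, and $R$ lies below $c'$.
\end{itemize}
Hence the new sequence is a marked system, the tests outside $\Lambda$ keep their outcomes, and the new test has the same outcome as $(i,c)$. It remains to check that if $(i,c)$ passes at level $h$, then so does every test $(i',c')$ belonging to $\Lambda$.

Let $(i',c')$ be a lower test. Then $c'\preceq_hc$ by \eqref{block}. The test $(i,c)$ sees a member $S\notin\Lambda$ lying above $c$, hence above $c'$. The members met on the way back from $i'$ to $S$ cover $c$, so none of them lies below $c'$. Therefore $(i',c')$ passes.

Let $(i',c')$ be an upper test. Then $c\preceq_hc'$. If we had $c\approx_hc'$, then at level $m$ the lower test $(i,c)$ and the upper test $(i',c')$ would see the same member, and one of them would fail. This is impossible, as level $m$ is good. So $c\prec_hc'$. In particular the $i'$-th member is not $R$, and by the third item above the test sees a member of $\Lambda$ lying below $c'$. Therefore it passes.

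The new system has at most $l-(g-j)$ members. The induction hypothesis gives $l-(g-j)\geq m-g+2$, which is the assertion.
\end{proof}

By \eqref{pattern} and Lemma \ref{lelevel}, the marked system given by $\cI$ satisfies the assumption of Lemma \ref{lecount} with $j=0$. Hence $k\geq m+2$, contrary to $k=m+1$. This proves Proposition \ref{prlac}. \qed

\section{Proof of Proposition \ref{prup}}

By a \emph{function of length $l$} we mean a function of the form
$$f(t)=Q_{J_l}^t\dots Q_{J_1}^t(c)-c',\qquad t\in(0,1),$$
where $J_1,\dots,J_l$ are closed intervals and $c,c'\in\R$. The sign of a number is $-1$, $0$ or $1$.

\begin{lemma}\label{lehalf}
Let $w_h=2^{h^2+2h}$. For every function $f$ of length less than $2^h$ one can remove fewer than $w_h$ points from $(0,1)$ so that $f$ has a constant sign on each of the remaining open intervals.
\end{lemma}
\begin{proof}
For $h=0$ the function is constant. Let $h\geq1$. Inserting copies of $\R$ we may assume that the length is $l=2^h-1$. Put $r=2^{h-1}$. For $t\in(0,1)$ the map $Q_J^t$ is an increasing bijection of $\R$, and
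$$(Q_J^t)^{-1}(y)=P_J(y)+t^{-1}(y-P_J(y)).$$
We define a forward and a backward orbit by
$$u_0=c,\quad u_s=Q_{J_s}^t(u_{s-1})\quad(1\leq s\leq r),\qquad v_l=c',\quad v_{s-1}=(Q_{J_s}^t)^{-1}(v_s)\quad(r<s\leq l).$$
Then $f(t)$ has the sign of $u_r(t)-v_r(t)$.

Let $e$ be a finite endpoint of $J_s$. If $s\leq r$, then $u_{s-1}-e$ is a function of length $s-1<2^{h-1}$. If $s>r$, then $e-v_s$ has the sign of $Q_{J_l}^t\dots Q_{J_{s+1}}^t(e)-c'$, which is a function of length $l-s<2^{h-1}$. By the induction hypothesis, removing at most $2l(w_{h-1}-1)$ points we split $(0,1)$ into at most $2^{h+1}w_{h-1}$ intervals on which all these signs are constant.

On each of these intervals every step of both orbits is given by a single formula. So $u_r$ is there a polynomial in $t$ of degree at most $r$, and $v_r$ is a polynomial in $t^{-1}$ of degree at most $l-r$. Hence $t^{l-r}(u_r-v_r)$ is a polynomial of degree at most $l$, which either vanishes identically or has at most $l$ zeros. Removing these zeros we obtain in total at most $2^h\cdot2^{h+1}w_{h-1}=w_h$ intervals.
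\end{proof}

Now let $U\in\cU_k$ and $k\leq2^h$. We may assume that $U$ is given by the inequalities in Proposition \ref{prred} (iii). The functions $f_{i,c}$ are continuous on $[0,1)$, so $U$ is open in $[0,1)$. There are at most $2k$ of them, and each has length $k-1$. By Lemma \ref{lehalf}, apart from finitely many points, $(0,1)$ is a union of at most $2kw_h\leq2^{h^2+3h+1}$ intervals, each of which is contained in $U$ or disjoint from $U$. Every component of $U$ contains one of them. \qed

\section{Proof of Proposition \ref{prlow}}

We will work in a small neighbourhood of $t=\frac12$. After magnification, the compositions of the maps $Q_J^t$ become closed under taking inverses, up to an affine change of the variable. This allows us to multiply the number of oscillations by conjugation.

Let $\kappa(y)=\max(y,y/2)$, so that $\kappa^{-1}(y)=\min(y,2y)$. A \emph{word} $W$ is a finite composition of the following increasing homeomorphisms of $\R$, which may depend on a parameter $x\in\R$:
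\begin{itemize}
\item affine maps $y\mapsto ay+b$, where $a>0$, of cost $0$,
\item the maps $\kappa$ and $\kappa^{-1}$, of cost $1$,
\item shears $y\mapsto y+ux$, where $u\neq0$, of cost $2$.
\end{itemize}
The \emph{cost} of $W$ is the sum of the costs of its factors, and $W_x$ is the map obtained for a given $x$. The inverse of a word is a word of the same cost. We say that $W$ \emph{alternates $N$ times} if there exist $x_0<\dots<x_N$ such that $W_{x_{i-1}}(0)W_{x_i}(0)<0$ for $i=1,\dots,N$.

\begin{lemma}\label{leconj}
Suppose that a word $W$ of cost $S$ alternates $N\geq1$ times, and let $n\geq1$. Then there exists a word of cost $2S+n-1$ which alternates $nN$ times.
\end{lemma}
\begin{proof}
Let $\phi$ be the continuous function which satisfies $\phi(i)=(-1)^i/6$ for $i=0,\dots,n$ and is affine on each component of $\R\setminus\{1,\dots,n-1\}$. The slopes of $G(y)=y+\phi(y)$ are alternately $\frac23$ and $\frac43$, so at each of the $n-1$ breakpoints the slope is doubled or halved. Composing $G$ on the right with a suitable map $y\mapsto e+\kappa^{\pm1}(y-e)$ removes the breakpoint $e$ and keeps the ratios of the slopes at the other breakpoints. Hence $G$ is a word of cost $n-1$ without shears.

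Let $x_0<\dots<x_N$ be as in the definition and let $\eta=\min_i|W_{x_i}(0)|$. Conjugating $G$ by an increasing affine map we may assume that $G(y)-y$ is alternately positive and negative at some points $\xi_0<\dots<\xi_n$ of $(-\eta,\eta)$. The word $W'=W^{-1}GW$ has cost $2S+n-1$. Since $W_x$ is increasing, $W'_x(0)$ has the sign of
$$G(W_x(0))-W_x(0).$$
By continuity, in each interval $(x_{i-1},x_i)$ there are $n+1$ points at which $W_x(0)$ takes successively the values $\xi_0,\dots,\xi_n$, in this or in the reverse order. So $W'_x(0)$ changes its sign at least $n$ times in each of these $N$ intervals.
\end{proof}

\begin{lemma}\label{leapprox}
For every word $W$ of cost $S$ there exist $\beta>0$, $\gamma\in\R$ and closed intervals $J_1,\dots,J_S$ depending on $\delta>0$, such that for every $x\in\R$ and for $t=\frac12+\delta x$ one has
$$\lim_{\delta\to0}Q_{J_S}^t\dots Q_{J_1}^t(0)=\beta W_x(0)+\gamma.$$
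If $W$ contains a shear, then two of these intervals are distinct singletons.
\end{lemma}
\begin{proof}
We use induction on the number of factors, starting from the empty word with $\beta=1$ and $\gamma=0$. Assume the assertion for $W$, write $w=W_x(0)$, and compose $W$ on the left with one more factor. An affine factor only changes $\beta$ and $\gamma$. For the factors $\kappa$ and $\kappa^{-1}$ we append the interval $[\gamma,\infty)$ or $(-\infty,\gamma]$ respectively. This works because $Q_J^t(y)$ is continuous in $(t,y)$ and
$$Q_{[\gamma,\infty)}^{1/2}(\beta w+\gamma)=\beta\kappa(w)+\gamma,\qquad Q_{(-\infty,\gamma]}^{1/2}(\beta w+\gamma)=\tfrac\beta2\kappa^{-1}(w)+\gamma.$$
For the shear $y\mapsto y+ux$ we append $\{p\}$ and $\{-p/2\}$, where $p=\beta u/(2\delta)\neq0$. Then
$$Q_{\{-p/2\}}^tQ_{\{p\}}^t(y)=t^2y+(1-t)(t-\tfrac12)p=t^2y+\tfrac12(1-t)\beta ux,$$
which tends to $\frac\beta4(w+ux)+\frac\gamma4$ as $\delta\to0$ and $y\to\beta w+\gamma$.
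\end{proof}

We can now complete the proof. The shear $y\mapsto y+x$ has cost $2$ and alternates once. Apply Lemma \ref{leconj} successively with $n=2,4,\dots,2^m$. The costs satisfy $S_0=2$ and $S_j=2S_{j-1}+2^j-1$, hence $S_j=(j+1)2^j+1$. We obtain a word $W$ of cost $S=(m+1)2^m+1$ which contains a shear and alternates $N=2^{m(m+1)/2}$ times, say at the points $x_0<\dots<x_N$.

With the notation of Lemma \ref{leapprox} consider the system
$$\cI=(J_1,\dots,J_S,\{-\gamma\},(0,\infty))$$
of $k=S+2$ intervals. Their closures have no common point, and the only test is the lower test $(k,0)$. By Proposition \ref{prred} (iii) we have $U(\cI)=\{t\in[0,1):f_{k,0}(t)>0\}$. By Lemma \ref{leapprox},
$$\lim_{\delta\to0}f_{k,0}(\tfrac12+\delta x)=Q_{\{-\gamma\}}^{1/2}(\beta W_x(0)+\gamma)=\tfrac\beta2W_x(0).$$
So for small $\delta$ the points $\frac12+\delta x_0<\dots<\frac12+\delta x_N$ lie in $(0,1)$ and belong alternately to $U(\cI)$ and to its complement. Hence $U(\cI)$ has at least $N/2$ components. \qed

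\end{document}
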